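\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}
\def\trel{t_{\rm rel}}
\def\re{\operatorname{Re}}
\def\Var{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The relaxation time of Kelly networks]{Explicit estimates of the relaxation time and of the essential spectral radius for Kelly networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kelly networks. FIFO. Relaxation time. Essential spectral radius. Hypocoercivity}
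\subjclass{60J27, 60K25, 90B15}

\begin{document}
\begin{abstract}
An explicit exponential rate of convergence to equilibrium is obtained for stable open multiclass Kelly networks of single-server FIFO, LIFO and processor sharing queues. The relaxation time is at most $36\,hT$, where $h$ is the largest mean length of a remaining route and $T$ is the largest mean sum, along such a route, of the relaxation times of the isolated queues. This bound does not depend on the number of queues, and it is attained up to a universal constant. The same rate controls the essential spectral radius. A FIFO network need not have an $L^2$ spectral gap, and the proof constructs instead an explicit Hilbert norm that the dynamics contracts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We begin with the model and its product form, for which \cite{BCMP,Kelly} are the standard references. An open Kelly network has $d$ single-server nodes and a finite set $\cC$ of customer classes. Class $a$ is served at node $i(a)$, and $\cC_i\ne\emptyset$ is the set of classes of node $i$. Customers of class $a$ come from outside in a Poisson stream of rate $\lambda_a\ge0$ and need an exponential amount of service with parameter $\mu_a$. After service, such a customer becomes of class $b$ with probability $p_{ab}$, and leaves with probability $p_{a0}=1-\sum_bp_{ab}$. All these mechanisms are independent.

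Each node uses one of three disciplines: first in first out (FIFO), preemptive last in first out (LIFO), or processor sharing (PS). At a FIFO node all classes have the same parameter $\mu_a$. The LIFO and PS nodes are called \emph{symmetric}. Their parameters are arbitrary, so that phase-type service times are allowed there. Jackson networks are the case of one class per node.

The state $x_i$ of node $i$ is the word formed by the classes of its customers. At FIFO and LIFO nodes the leftmost customer is served, and an arriving customer is put at the right end (FIFO) or at the left end (LIFO). At a PS node the order of the letters is forgotten. We write $|x|$ for the number of customers in $x=(x_1,\dots,x_d)$ and $\varnothing$ for the empty state. The state of the network is a Markov process $(Z(t))$, with generator $\cL$ and semigroup $(\cP_t)$.

\medskip
{\bf Assumption (A).} The matrix $P=(p_{ab})$ has spectral radius less than $1$, and the solution of the traffic equations $\nu=\lambda+\nu P$ has positive components.

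\medskip
Put $r_a=\nu_a/\mu_a$, and let $\rho_i=\sum_{a\in\cC_i}r_a$ be the load of node $i$.

\medskip
{\bf Assumption (B).} $\rho_i<1$ for all $i$.

\medskip
These assumptions are in force throughout. The process is then irreducible and positive recurrent, with stationary distribution $\pi=\pi_1\otimes\cdots\otimes\pi_d$, where
\be\label{product}
\pi_i(a_1\cdots a_n)=(1-\rho_i)\,r_{a_1}\cdots r_{a_n}.
\ee
At a PS node one takes the image of this law when the order is forgotten.

Formula \eqref{product} does not say how soon equilibrium is reached. Two quantities measure this. The \emph{relaxation time} $\trel$ is the infimum of the $s>0$ such that
\[
\|\cP_t(x,\cdot)-\pi\|_{TV}=O(e^{-t/s})\quad\text{for every }x .
\]
The \emph{essential spectral radius} $r_e^*$ is the infimum of the $r>0$ for which there is a finite set $E$ with
\[
\int_0^\infty r^{-t}\,\P_x(\tau_E>t)\,dt<\infty\quad\text{for all }x,\qquad \tau_E=\inf\{t\ge0:Z(t)\in E\}.
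\]
Equivalently, $-\log r_e^*$ is the supremum of the $\theta$ for which some $V\ge1$ satisfies $\cL V\le-\theta V$ outside a finite set. Such a $V$ is called a multiplicative Lyapunov function. See \cite{I,IT,MS} for the role of $r_e^*$.

For a single $M/M/1$ queue both $1/\trel$ and $-\log r_e^*$ equal $(\sqrt\mu-\sqrt\lambda)^2$. For Jackson networks, Fayolle, Malyshev, Men'shikov and Sidorenko \cite{FMMS} proved that the convergence is exponential. Blanc \cite{Blanc} for two queues, and Dieker and Warren \cite{DW} for any number of queues in series, showed that the relaxation time is that of the bottleneck. The $L^2$ spectral gap was estimated in \cite{IM,LS,MX}. Ignatiouk-Robert and Tibi \cite{IT} constructed explicit multiplicative Lyapunov functions, and used them to estimate $r_e^*$ for an arbitrary routing matrix.

These methods do not reach networks in which several classes share a FIFO node. The state is then a word, the stochastic monotonicity of Jackson networks is lost, and no exponential estimate in $L^2(\pi)$ need hold (Proposition~\ref{nogap} below). Stability itself is delicate: if the service rates at a FIFO node may depend on the class, then (B) does not imply it \cite{B94}. For FIFO Kelly networks, Bramson \cite{B96} proved the stability of the fluid model by means of an entropy function. Rates of convergence can be deduced from fluid stability \cite{DM}, but through limiting arguments that give no constants. To our knowledge, no explicit exponential rate was known for general FIFO Kelly networks.

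In this paper we prove that every Kelly network satisfies
\be\label{main}
\trel\le36\,hT\qquad\text{and}\qquad\log r_e^*\le-\frac1{36\,hT}.
\ee
Here $h$ bounds the mean number of services that a customer still has to receive, and $T$ bounds the mean sum of the relaxation times of the isolated queues it still has to visit. The numbers of nodes and of classes play no role. We also show that the first bound is attained up to a universal constant, for all large $h$ and uniformly in heavy traffic.

This answers, for FIFO Kelly networks, the question of how far the bottleneck determines the speed of convergence (see the discussion in \cite{LS}). Suppose that all loads are at least $1/2$, and let $1/\kappa$ be the relaxation time of the slowest isolated queue. Then $\trel$ lies between $1/(5\kappa)$ and $36h^2/\kappa$, and both orders occur.

The proof of \eqref{main} rests on an explicit norm. To the $L^2(\pi)$ norm of a function we add, with small class-dependent weights, all its iterated differences under the deletion of customers. The dynamics transports these differences along the routes. If the weights vary monotonically along the routes, the transport produces a gain of first order in the weights, while the interaction between customers costs only a second-order term.

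Modifying a norm to recover coercivity is the principle of hypocoercivity \cite{Villani}. Sums of iterated differences are familiar from the Fock space representation of Poisson functionals \cite{LP}, and adding up input-output inequalities over the nodes of a network goes back to the theory of dissipative systems \cite{Willems}. We have not found the present norm, or the identities of Section~\ref{background} for it, in the literature.

\section{General results}\label{sec2}

Let $G=(I-P)^{-1}$, so that $G_{ab}$ is the mean number of services in class $b$ received by a customer that starts in class $a$. Define
\[
\kappa_i=(1-\sqrt{\rho_i})^2\min_{a\in\cC_i}\mu_a,\qquad
h=\max_a\sum_bG_{ab},\qquad T=\max_a\sum_b\frac{G_{ab}}{\kappa_{i(b)}},
\]
and
\[
\gamma=\frac1{36\,hT}.
\]
For a FIFO node, $1/\kappa_i$ is the relaxation time of the $M/M/1$ queue with the same service rate and load. We denote by $\tilde\cP_t(x,y)=\pi(y)\cP_t(y,x)/\pi(x)$ the time-reversed semigroup and by $\tilde\cL$ its generator. If $Z(0)$ has density $f$ with respect to $\pi$, then $Z(t)$ has density $\tilde\cP_tf$.

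\subsection{An explicit contracting norm}
Let $J$ be a set of customers present at FIFO nodes in the state $x$. Write $x\setminus I$ for the state obtained by deleting the customers of $I$, and put
\[
\nabla_Jf(x)=\sum_{I\subset J}(-1)^{|I|}f(x\setminus I).
\]
Given weights $\eps_a\ge0$, let $\eps^J$ be the product of the weights of the classes of the customers in $J$. For complex functions $f$, define
\be\label{norm}
\|f\|^2=\sum_x\pi(x)\sum_J\eps^J\,|\nabla_Jf(x)|^2 .
\ee
The functions of finite norm form a Hilbert space $\cH$, with scalar product $\langle\cdot,\cdot\rangle$. The terms $J=\emptyset$ show that $\|f\|\ge\|f\|_{L^2(\pi)}$. The space $\cH$ is the tensor product of the spaces $\cH_i$ defined in the same way for the single nodes, and $\cH_i=L^2(\pi_i)$ if node $i$ is symmetric.

Since $\langle f,1\rangle=\pi(f)$, integration of the variable $x_i$ against $\pi_i$ is an orthogonal projection in $\cH$. We denote it by $\Pi_i$. Our choice of weights is
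\be\label{weights}
\eps_a=\frac1{81\,h}\sum_bG_{ab}\Bigl(\frac4h+\frac5{T\kappa_{i(b)}}\Bigr)\le\frac1{9h}.
\ee

\begin{theorem}\label{th1}
With the weights \eqref{weights}, $\tilde\cL$ is a bounded operator on $\cH$, and for all $f\in\cH$,
\be\label{coercive}
-\re\langle f,\tilde\cL f\rangle\ge\gamma\sum_{i=1}^d\|f-\Pi_if\|^2 .
\ee
Consequently $\|\tilde\cP_tf-\pi(f)\|\le e^{-\gamma t}\|f-\pi(f)\|$ for all $t\ge0$.
\end{theorem}

This theorem is proved in Section~\ref{proof1}.

\subsection{Estimates of the relaxation time}
Our main result follows by applying Theorem~\ref{th1} to the density of a point mass. The details are in Section~\ref{proof2}.

\begin{theorem}\label{th2}
For every state $x$ and every $t\ge0$,
\[
\sum_y\frac{(\cP_t(x,y)-\pi(y))^2}{\pi(y)}\le\frac{3^{|x|}}{\pi(x)\,\pi(\varnothing)}\;e^{-2\gamma t}.
\]
In particular $\trel\le36\,hT$.
\end{theorem}

Thus a network started empty is within total variation distance $\delta$ of equilibrium at time
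\[
36\,hT\Bigl(\log\frac1\delta+\sum_{i=1}^d\log\frac1{1-\rho_i}\Bigr).
\]
We do not know whether the linear dependence of this time on $d$ can be improved. For the correlations of queue lengths in equilibrium, even the prefactor is universal. Let $n_a(x)$ be the number of customers of class $a$ in $x$.

\begin{cor}\label{cor1}
Let $f$ be a real linear combination of the $n_a$, and let $g\in L^2(\pi)$ be real. Then
\[
\bigl|\operatorname{Cov}_\pi\bigl(f(Z(0)),g(Z(t))\bigr)\bigr|\le\sqrt{\tfrac{10}9\Var_\pi f\,\Var_\pi g}\;e^{-\gamma t}.
\]
\end{cor}
\begin{proof}
Let $f=\sum_ac_an_a$. Its differences of order two or more vanish, so
\[
\|f-\pi(f)\|^2\le\Var_\pi f+\tfrac19\sum_ac_a^2\pi(n_a).
\]
By \eqref{product} the vectors $(n_a)_{a\in\cC_i}$ are independent and mixed Poisson, whence $\sum_ac_a^2\pi(n_a)\le\Var_\pi f$. The covariance is the scalar product in $L^2(\pi)$ of $\tilde\cP_tf-\pi(f)$ and $g-\pi(g)$, and Theorem~\ref{th1} applies.
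\end{proof}

The next statement shows that the order of the bound in Theorem~\ref{th2} cannot be lowered.

\begin{theorem}\label{th3}
There are universal constants $c>0$ and $h_0$ with the following property. For every integer $h\ge h_0$ and every $\rho\in[1/2,1)$, there is a FIFO Kelly network in which all service rates equal $1$, all loads equal $\rho$, every customer is served exactly $h$ times, and
\[
\trel\ge c\,hT=\frac{c\,h^2}{(1-\sqrt\rho)^2}.
\]
\end{theorem}

The network is described in Section~\ref{circle}, and the theorem is proved in Section~\ref{proof3}.

\subsection{Estimates of the essential spectral radius}
Theorem~\ref{th1} also gives explicit tail estimates for the hitting times of explicit finite sets.

\begin{theorem}\label{th4}
For $0<\theta<\gamma$, let
\[
K=4\cdot64^{\gamma/(\gamma-\theta)},\qquad E=\Bigl\{x:\ |x|\le K\sum_{i=1}^d\frac1{1-\rho_i}\Bigr\}.
\]
Then $\P_\pi(\tau_E>t)\le e^{-\theta t}$, and hence $\P_x(\tau_E>t)\le e^{-\theta t}/\pi(x)$, for all $t\ge0$ and all $x$. In particular $\log r_e^*\le-\gamma$.
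\end{theorem}

For $0<\theta'<\theta$, the function $V(x)=\E_xe^{\theta'\tau_E}$ is therefore a multiplicative Lyapunov function, with $\cL V=-\theta'V$ outside $E$. In the opposite direction, each FIFO node limits both rates.

\begin{prop}\label{lower}
If $i$ is a FIFO node with service rate $\mu$, then
\[
\max\Bigl\{\frac1\trel,\,-\log r_e^*\Bigr\}\le\mu(1-\rho_i)\log\frac1{\rho_i}\le\Bigl(4+\log\frac1{\rho_i}\Bigr)\kappa_i .
\]
\end{prop}

Theorem~\ref{th4} and Proposition~\ref{lower} are proved in Sections~\ref{proof4} and~\ref{proof5}.

\section{Examples}\label{examples}

\subsection{FIFO networks with fixed routes}
Suppose that each customer follows a prescribed finite sequence of FIFO nodes, possibly with repetitions, and let its class record its route and its stage. Then $h$ is the length of the longest route, and $T$ is the largest sum of the $1/\kappa_i$ along a route. Put $\kappa=\min_i\kappa_i$. If all loads are at least $1/2$, the results above give
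\[
\frac1{5\kappa}\le\trel\le\frac{36h^2}\kappa,\qquad-5\kappa\le\log r_e^*\le-\frac\kappa{36h^2}.
\]
The same inequalities hold with random routing, because $T\le h/\kappa$. For queues in series $\trel$ is of order $1/\kappa$ by \cite{DW}, and Theorem~\ref{th3} provides the other extreme.

\subsection{A FIFO queue visited twice}
Take one FIFO node with two classes, where $\lambda_2=0$, $p_{12}=1$ and $p_{20}=1$. Then $r_1=r_2=r<1/2$, and $\trel\le144/\kappa_1$ by Theorem~\ref{th2}. Even in this example the norm \eqref{norm} cannot be replaced by that of $L^2(\pi)$, which we denote by $\|\cdot\|_2$.

\begin{prop}\label{nogap}
For this network and every $t\ge0$, the operator $f\mapsto\cP_tf-\pi(f)$ has norm $1$ in $L^2(\pi)$.
\end{prop}
\begin{proof}
Choose $z>1$ with $r(1+z^2)=1$, and let $\chi(s)=(1-|s-2|)^+$. Summing over the ways of cutting the word $x$ in two, put
\[
f_n(x)=\sum_{x=uv}\chi(|u|/n)\,\chi(|v|/n)\,z^{n_1(u)+n_2(v)} .
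\]
Define $g_n$ in the same way, with $\1_{[0,4]}$ in place of $\chi$. The four quantities
\[
f_n(x1)-f_n(x),\quad f_n(2x)-f_n(x),\quad f_n(x2)-zf_n(x),\quad f_n(1x)-zf_n(x)
\]
have modulus at most $zg_n(x)/n$. The transitions are $x\to x1$, $1x\to x2$ and $2x\to x$, so $\|\cL f_n\|_2=O(\|g_n\|_2/n)$.

Consider the words of a given length, and two cuts at distance $k$. The product of the two corresponding powers of $z$ has $\pi$-integral $(1-2r)(2rz)^k$ over these words. As $2rz<1$, both $\|f_n\|_2$ and $\|g_n\|_2$ are of order $n$. Hence
\[
\|\cP_tf_n-f_n\|_2\le t\|\cL f_n\|_2=o(\|f_n\|_2).
\]
Finally $\pi(f_n)=o(\|f_n\|_2)$, because $f_n(x)=0$ for $|x|\le2n$.
\end{proof}

\subsection{Kelly network with groups of nodes on a circle}\label{circle}
Fix $h$ and $\rho\in[1/2,1)$, and let $n=\lceil\rho h\rceil$. At each position $j\in\Z/n\Z$ place $N$ FIFO nodes with service rate $1$. Customers enter each node from outside at rate $r=\rho/h$. After a service at position $j$, a customer goes to a uniformly chosen node at position $j+1$, and it leaves after its $h$-th service.

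Every node thus has $h$ classes, indexed by the stage $k=1,\dots,h$, and each of them has flow $r$. The loads equal $\rho$, and $T=h/\kappa$ with $\kappa=(1-\sqrt\rho)^2$. We shall see that this network satisfies Theorem~\ref{th3} when $N$ is large. Its slow mode is a wave of congestion that travels around the circle about $h$ times before it is damped, although no customer makes more than two turns.

\section{Background}\label{background}

Let $y^a$ be the state obtained from $y$ by an arrival of class $a$. Let $ay$ be the state obtained by putting the letter $a$ at the left end of the word $y_{i(a)}$. Define
\[
A_af(y)=f(y^a)-f(y),\qquad S_af(y)=f(ay)-f(y),\qquad\bar A_a=\sum_bp_{ab}A_b .
\]
At symmetric nodes $A_a=S_a$. If $i(a)$ is a FIFO or LIFO node, put $\partial_ag(ay)=g(y)$, and $\partial_ag(x)=0$ when $x_{i(a)}$ does not begin with $a$. If it is a PS node, put $\partial_ag(ay)=g(y)\,n_a(ay)/(|y_{i(a)}|+1)$, and $\partial_ag(x)=0$ when $n_a(x)=0$. The operators $A_a$, $S_a$ and $\partial_a$ act only on the variable $x_{i(a)}$, and
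\be\label{generator}
\cL=\sum_a\lambda_aA_a+\sum_a\mu_a\,\partial_a(\bar A_a-S_a).
\ee

The time-reversed process is again a Kelly network \cite[Chapter~3]{Kelly}, provided that the words at FIFO nodes are read backwards. It has the same disciplines and the same $\mu_a$ and $\nu_a$. Its external rates are $\nu_ap_{a0}$, and its routing matrix $\tilde P$ is given by $\tilde p_{ab}=\nu_bp_{ba}/\nu_a$. Reading words backwards does not change the norm \eqref{norm}.

In the rest of this section, and in Proposition~\ref{energy}, the weights are arbitrary subject to
\be\label{small}
0\le\eps_a\le\bar\eps\le1/9,
\ee
and we write $w_a=1+\eps_a$.

Consider a FIFO node $i$ and functions of $x_i$ alone. Let $\|f\|_{(n)}^2$ be the part of the sum \eqref{norm} that comes from words of length at most $n$. We split this sum according to the first letter of the word, and according to whether the first customer belongs to $J$. This gives
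\be\label{recursion}
\|f\|_{(n+1)}^2=\pi_i(\varnothing)|f(\varnothing)|^2+\sum_{a\in\cC_i}r_a\bigl(\|f+S_af\|_{(n)}^2+\eps_a\|S_af\|_{(n)}^2\bigr).
\ee
Splitting according to the last letter gives the same formula with $A_a$ in place of $S_a$. Letting $n\to\infty$, we obtain for $B=S$ and for $B=A$
\be\label{fock}
\|f\|^2=\pi_i(\varnothing)|f(\varnothing)|^2+\sum_{a\in\cC_i}r_a\bigl(\|f+B_af\|^2+\eps_a\|B_af\|^2\bigr).
\ee
At a symmetric node, \eqref{fock} holds with $0$ in place of $\eps_a$, by \eqref{product}. In particular $A_a$ and $S_a$ are bounded on $\cH_i$ in all cases.

\begin{lemma}\label{bounded}
At a FIFO node, $\|\1_{\{\varnothing\}}\|\le1$, and $\partial_a$ is bounded on $\cH_i$ with $\|\partial_a\|^2\le\frac52r_a$.
\end{lemma}
\begin{proof}
Put $\eta=\sum_{b\in\cC_i}r_b\eps_b\le\rho_i/9$. The function $e=\1_{\{\varnothing\}}$ satisfies $S_be=-e$. Hence $\|e\|_{(n+1)}^2=1-\rho_i+\eta\|e\|_{(n)}^2$ by \eqref{recursion}, and $\|e\|\le1$.

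The function $u=\partial_ag$ satisfies
\be\label{shift}
u(\varnothing)=0,\qquad u+S_bu=\delta_{ab}\,g .
\ee
So \eqref{recursion} and Minkowski's inequality give $\|u\|_{(n+1)}\le\sqrt{r_aw_a}\,\|g\|+\sqrt\eta\,\|u\|_{(n)}$. Since $\sqrt\eta\le1/3$, we get $\|u\|^2\le\frac94r_aw_a\|g\|^2\le\frac52r_a\|g\|^2$.
\end{proof}

The next lemma contains everything that Theorem~\ref{th1} needs from an individual node. Adjoints are taken in $\cH$.

\begin{lemma}\label{node}
Let $i$ be any node. There are bounded operators $R_a$, $a\in\cC_i$, such that
\be\label{adjoint}
\partial_a^*=r_a(1+w_aS_a-R_a),
\ee
and such that for all $f\in\cH$, with sums over $a\in\cC_i$,
\begin{align}
\sum\frac{\nu_a}{w_a}\|R_af\|^2&\le\frac94\,\bar\eps^{\,2}\sum\nu_a\|S_af\|^2,\label{remainder}\\
2\re\sum\nu_a\langle f,S_af-A_af\rangle&=\sum\nu_aw_a\bigl(\|A_af\|^2-\|S_af\|^2\bigr),\label{balance}\\
\kappa_i\|f-\Pi_if\|^2&\le\frac{10}9\sum\nu_a\|A_af\|^2 .\label{poincare}
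\end{align}
\end{lemma}
\begin{proof}
These are relations between operators that act on the factor $\cH_i$ only. It is therefore enough to prove them in $\cH_i$.

Suppose that the node is symmetric. Then \eqref{product} gives $\partial_a^*=r_a(1+S_a)$, so that \eqref{adjoint} and \eqref{remainder} hold with $R_a=\eps_aS_a$. Both sides of \eqref{balance} vanish.

Suppose that the node is FIFO. Its classes have a common service rate, so we may replace $\nu_a$ by $r_a$ in \eqref{remainder} and \eqref{balance}. Subtracting the two identities \eqref{fock} gives \eqref{balance}.

To compute $\partial_a^*$, put $U=\sum_br_b\eps_bS_b$ and polarize \eqref{fock} with $B=S$. By \eqref{shift},
\[
\langle f,\partial_ag\rangle=r_a\langle f+S_af,g\rangle+\sum_br_b\eps_b\langle S_bf,\delta_{ab}g-\partial_ag\rangle .
\]
In other words, $\partial_a^*(1+U)=r_a(1+w_aS_a)$. The Cauchy--Schwarz inequality gives
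\be\label{U}
\|Uf\|^2\le\bar\eps\sum_br_b\eps_b\|S_bf\|^2\le\bar\eps^{\,2}\sum_br_b\|S_bf\|^2 .
\ee
By \eqref{fock}, the middle term is at most $\|f\|^2/9$. Hence $1+U$ is invertible, $\|(1+U)^{-1}\|\le3/2$, and \eqref{adjoint} holds with
\[
R_a=(1+w_aS_a)(1+U)^{-1}U .
\]
For any $g$ we have $g+w_aS_ag=(g+S_ag)+\eps_aS_ag$. By Cauchy--Schwarz and \eqref{fock},
\[
\sum_a\frac{r_a}{w_a}\|g+w_aS_ag\|^2\le\sum_ar_a\bigl(\|g+S_ag\|^2+\eps_a\|S_ag\|^2\bigr)\le\|g\|^2 .
\]
Taking $g=(1+U)^{-1}Uf$ and using \eqref{U} proves \eqref{remainder}.

Finally, at a node of either kind, let $g=f-f(\varnothing)$. Then \eqref{fock} with $B=A$ and Minkowski's inequality give
\[
\|g\|\le\sqrt{\rho_i}\,\|g\|+\Bigl(\sum_ar_aw_a\|A_af\|^2\Bigr)^{1/2}.
\]
Since $\|f-\Pi_if\|\le\|g\|$, $w_a\le10/9$ and $\nu_a=r_a\mu_a$, inequality \eqref{poincare} follows.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{proof1}

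By \eqref{generator} and the results of Section~\ref{background}, $\cL$ is bounded on $\cH$. We first estimate its quadratic form for general weights.

\begin{prop}\label{energy}
For any Kelly network, any weights satisfying \eqref{small} and any $f\in\cH$,
\[
-2\re\langle f,\cL f\rangle\ge\sum_b\nu_b\bigl(w_b-(\tilde Pw)_b-4\bar\eps^{\,2}\bigr)\|A_bf\|^2 .
\]
\end{prop}
\begin{proof}
Put $D_a=\bar A_a-S_a$. The traffic equations give $\sum_a\lambda_aA_a+\sum_a\nu_a\bar A_a=\sum_a\nu_aA_a$. Together with \eqref{generator} and \eqref{adjoint}, this yields
\[
\langle f,\cL f\rangle=\sum_a\nu_a\langle f,A_af-S_af\rangle+\sum_a\nu_a\langle w_aS_af-R_af,D_af\rangle .
\]
We apply \eqref{balance} to the first sum. In the second we use the identity
\[
-\|S_af\|^2-2\re\langle S_af,D_af\rangle=\|D_af\|^2-\|\bar A_af\|^2 .
\]
The result is
\be\label{identity}
-2\re\langle f,\cL f\rangle=\sum_a\nu_aw_a\bigl(\|A_af\|^2-\|\bar A_af\|^2\bigr)+X^2+2\re\sum_a\nu_a\langle R_af,D_af\rangle,
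\ee
where $X^2=\sum_a\nu_aw_a\|D_af\|^2$.

Let $Y^2=\sum_a\nu_a\|\bar A_af\|^2$. Since $S_a=\bar A_a-D_a$ and $w_a\ge1$, we have $\sum_a\nu_a\|S_af\|^2\le(X+Y)^2$. By \eqref{remainder} and Cauchy--Schwarz, the last two terms of \eqref{identity} add up to at least
\[
X^2-3\bar\eps\,(X+Y)X\ge\tfrac23X^2-3\bar\eps\,XY\ge-4\bar\eps^{\,2}Y^2 .
\]
It remains to use $\|\bar A_af\|^2\le\sum_bp_{ab}\|A_bf\|^2$, the relation $\nu_ap_{ab}=\nu_b\tilde p_{ba}$, and $\sum_a\tilde p_{ba}\le1$.
\end{proof}

We now prove Theorem~\ref{th1}. Apply the proposition to the time-reversed network, with the weights \eqref{weights} and $\bar\eps=1/(9h)$. The matrix $\tilde P$ is then replaced by $P$. As $P$ is substochastic,
\[
w_b-(Pw)_b-4\bar\eps^{\,2}\ge\bigl((I-P)\eps\bigr)_b-\frac4{81h^2}=\frac5{81\,hT\,\kappa_{i(b)}} .
\]
With \eqref{poincare} for the time-reversed network, this gives
\[
-2\re\langle f,\tilde\cL f\rangle\ge\frac5{81\,hT}\cdot\frac9{10}\sum_i\|f-\Pi_if\|^2=2\gamma\sum_i\|f-\Pi_if\|^2,
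\]
which is \eqref{coercive}.

The $\Pi_i$ are commuting orthogonal projections whose product is $f\mapsto\pi(f)$. Therefore $\sum_i\|f-\Pi_if\|^2\ge\|f-\pi(f)\|^2$. The operator $\tilde\cL$ is bounded on both $\cH$ and $L^2(\pi)$, so its exponential in $\cH$ is the restriction of $\tilde\cP_t$. If $\pi(f)=0$, then $\pi(\tilde\cP_tf)=0$ and
\[
\frac d{dt}\|\tilde\cP_tf\|^2\le-2\gamma\|\tilde\cP_tf\|^2 .
\]
This proves the last assertion. \qed

\section{Proof of Theorem~\ref{th2}}\label{proof2}

At a FIFO node, the indicator of the word $x_i=a_1\cdots a_n$ is $\partial_{a_1}\cdots\partial_{a_n}\1_{\{\varnothing\}}$. By Lemma~\ref{bounded}, its squared norm is at most $3^n\pi_i(x_i)/\pi_i(\varnothing)$. At a symmetric node the squared norm of the indicator of $x_i$ is $\pi_i(x_i)$. Hence $f=\1_{\{x\}}/\pi(x)$ satisfies
\[
\pi(f)=1,\qquad\|f-1\|^2\le\|f\|^2\le\frac{3^{|x|}}{\pi(x)\pi(\varnothing)} .
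\]
Now $\tilde\cP_tf(y)=\cP_t(x,y)/\pi(y)$. The sum in Theorem~\ref{th2} is thus $\|\tilde\cP_tf-1\|_2^2$, which is at most $e^{-2\gamma t}\|f-1\|^2$ by Theorem~\ref{th1}. The total variation distance is at most half the square root of this sum. \qed

\section{Proof of Theorem~\ref{th3}}\label{proof3}

Consider the network of Section~\ref{circle}. Its time reversal has the same $h$ and $T$. Theorem~\ref{th1}, applied to the time reversal, provides weights for which $\cL$ itself satisfies \eqref{coercive}. These weights depend on the stage $k$, but not on the node or on $N$. All nodes therefore carry the same space $\C1\oplus\cK$, where $\cK$ consists of the functions of mean zero.

On this space, define
\[
\cL_0=\sum_{k=1}^h(rA_k-\partial_kS_k),\qquad Y_k=r^{-1}\partial_k-1 .
\]
The operator $\cL_0$ generates an isolated FIFO queue in which every class arrives at rate $r$ and leaves after one service. Let $\pi_0$ be its stationary law. Both $\cL_0$ and $Y_k$ have their range in $\cK$. Proposition~\ref{energy} with $P=0$, together with \eqref{poincare}, gives
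\be\label{isolated}
\re\langle f,\cL_0f\rangle\le-\tfrac13\kappa\|f\|^2,\qquad f\in\cK .
\ee
Indicate by a superscript $(j,p)$ that an operator acts on the $p$-th node at position $j$. Then \eqref{generator} becomes
\be\label{meanfield}
\cL=\sum_{j,p}\cL_0^{(j,p)}+\frac rN\sum_j\sum_{k<h}\Bigl(\sum_pY_k^{(j,p)}\Bigr)\Bigl(\sum_pA_{k+1}^{(j+1,p)}\Bigr).
\ee
Put $y_k=Y_k1$ and $\alpha_k(f)=\pi_0(A_kf)$. Define an operator $\ell$ on $\cK^n$ by
\[
(\ell f)_j=\cL_0f_j+r\sum_{k<h}\alpha_{k+1}(f_{j+1})\,y_k,\qquad j\in\Z/n\Z .
\]
We first find a slow eigenvalue of $\ell$, and then show that $\cL$ inherits one when $N$ is large.

\begin{lemma}\label{wave}
For $h\ge h_0$, the operator $\ell$ has an eigenvalue with real part at least $-C\kappa/h^2$. The constants $h_0$ and $C$ are universal.
\end{lemma}
\begin{proof}
For $\re s>-\kappa/3$, put $t_{lk}(s)=r\,\alpha_l\bigl((s-\cL_0)^{-1}y_k\bigr)$. This is well defined by \eqref{isolated}. Start the isolated queue in equilibrium, and add one customer of class $l$ at its right end. For $\re s>0$,
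\[
t_{lk}(s)=\int_0^\infty e^{-st}\bigl[\P(\text{a customer of class $k$ is in service at time }t)-r\bigr]dt .
\]
The added customer leaves after an exponential time with parameter $1-\rho$. The classes of the other customers are uniform, and independent of the arrival and departure times. Therefore
\be\label{transfer}
t_{lk}=\varphi\,\delta_{lk}+\frac{\tau-\varphi}h,\qquad\varphi(s)=\frac{1-\rho}{1-\rho+s},
\ee
where $\tau$ is the Laplace transform of $\P(\text{the queue is busy at time }t)-\rho$.

Couple this queue with the stationary one. The difference $\P(\text{busy})-\rho$ is then seen to be the density of the first time $\sigma$ at which the larger queue is empty. The time $\sigma$ is a sum of $m$ independent busy periods with probability $(1-\rho)\rho^{m-1}$, $m\ge1$. A busy period has mean $1/(1-\rho)$, and its exponential moment of order $\kappa$ is $\rho^{-1/2}$. Hence
\[
\tau(s)=\E e^{-s\sigma},\qquad\E\sigma=(1-\rho)^{-2},\qquad\E e^{\kappa\sigma}=1+\rho^{-1/2}\le3 .
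\]
By analytic continuation, \eqref{transfer} holds for $\re s>-\kappa/3$.

Let $v_0=2\pi\sqrt{-1}$, where $\pi$ is for once the number. Put $\omega=e^{v_0/n}$ and $q=\omega\varphi(s)$. Suppose that $s$ solves
\be\label{dispersion}
\omega\,\frac{\tau(s)-\varphi(s)}h\sum_{m=0}^{h-2}(h-1-m)\,q^m=1 .
\ee
By \eqref{transfer}, the numbers $u_l=1+q+\dots+q^{h-l}$ then satisfy $u_l=\omega\sum_{k<h}t_{lk}u_{k+1}$ for $l=1,\dots,h$. So the function
\[
f=\omega r\sum_{k<h}u_{k+1}(s-\cL_0)^{-1}y_k
\]
has $\alpha_l(f)=u_l$. It is not zero, since $u_h=1$, and $(\omega^jf)_j$ is an eigenvector of $\ell$ with eigenvalue $s$.

To solve \eqref{dispersion}, set $s=(1-\rho)^2\xi/h$ with $|\xi-\xi_0|\le1$, where $\xi_0=v_0/\rho$. Note that $\kappa\le(1-\rho)^2\le4\kappa$, and that $|\tau|\le3$ on the disc $|s|\le\kappa$. Uniformly in $\xi$ and $\rho\in[1/2,1)$, as $h\to\infty$,
\[
\tau=1-\frac\xi h+O(h^{-2}),\quad\varphi=1-\frac{(1-\rho)\xi}h+O(h^{-2}),\quad\omega=1+\frac{\xi_0}h+O(h^{-2}).
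\]
With $v=\xi_0-(1-\rho)\xi$, the left side of \eqref{dispersion} is therefore $\Phi(\xi)+O(1/h)$, where
\[
\Phi(\xi)=-\rho\xi\int_0^1(1-x)e^{vx}dx=-\rho\xi\,\frac{e^v-1-v}{v^2}.
\]
At $\xi=\xi_0$ we have $v=v_0$, and hence $\Phi(\xi_0)=1$ and $\Phi'(\xi_0)=(2-\rho)/v_0$. The second derivative of $\Phi$ is bounded uniformly in $\rho$. By Rouch\'e's theorem, \eqref{dispersion} has a root $\xi=\xi_0+O(1/h)$. Since $\xi_0$ is purely imaginary, the corresponding $s$ has real part $O(\kappa/h^2)$.
\end{proof}

Increase $h_0$ so that $C/h_0^2<1/3$. Let $-\gamma_*$ be the largest real part of a point of the spectrum of $\ell$, so that $\gamma_*\le C\kappa/h^2<\kappa/3$.

\begin{lemma}\label{persist}
We have $\gamma_*\ge\gamma$. For $N$ large enough, $\cL$ has an eigenfunction in $\cH$ of mean zero, whose eigenvalue has real part at least $-\frac32\gamma_*$.
\end{lemma}
\begin{proof}
We use the usual bosonic description of mean-field fluctuations. Consider the functions of $\cH$ that are invariant under the permutations of the $N$ nodes at each position. Among them, let $\cF_m$ be the eigenspace of $\sum_i(1-\Pi_i)$ for the eigenvalue $m$. The orthogonal sum $\bigoplus_{m\ge1}\cF_m$ is invariant under $\cL$, and we restrict $\cL$ to it.

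For $m\le N$, we identify $\cF_m$ with the $m$-th symmetric tensor power of $\cK^n$, which is the sum of the spaces $\bigotimes_j\operatorname{Sym}^{m_j}\cK$ with $\sum_jm_j=m$. The isometry sums a tensor over all choices of $m_j$ nodes at each position $j$, and multiplies the result by $\prod_j\binom N{m_j}^{-1/2}$.

On a single node, write
\[
Y_kf=\pi_0(f)\,y_k+Y_k^\circ f,\qquad A_kf=\alpha_k(f)\,1+A_k^\circ f .
\]
The operators $Y_k^\circ$ and $A_k^\circ$ vanish on constants and have their range in $\cK$. Their sums over the nodes at position $j$ thus preserve $\cF_m$, and have norm $O(m)$ on it. The sum of the maps $f\mapsto\pi_0(f)y_k$ over these nodes is $\sqrt{N-m_j}$ times the creation operator of $y_k$ at position $j$. The sum of the maps $f\mapsto\alpha_k(f)1$ is $\sqrt{N-m_j+1}$ times the annihilation operator associated with $\alpha_k$.

Insert these decompositions in \eqref{meanfield}, and let $N\to\infty$ with $m$ fixed. The block of $\cL$ from $\cF_m$ to itself converges in norm to
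\[
\ell^{(m)}=\ell\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes\ell .
\]
The blocks from $\cF_m$ to $\cF_{m\pm1}$ have norm $O(N^{-1/2})$, and all other blocks vanish. Taking $m=1$ in \eqref{coercive} gives $\gamma_*\ge\gamma$.

Fix an integer $M$ with $M\gamma\ge2\gamma_*$, and let $\cL_{>M}$ be the compression of $\cL$ to $\bigoplus_{m>M}\cF_m$. We have shown that
\[
\|\cL-\cL'\|\to0,\qquad\text{where }\cL'=\ell\oplus\ell^{(2)}\oplus\dots\oplus\ell^{(M)}\oplus\cL_{>M}.
\]
By \eqref{coercive}, the numerical range of $\cL_{>M}$ lies in $\{\re s\le-2\gamma_*\}$. So does the spectrum of $\ell^{(m)}$ for $m\ge2$, because $\|e^{t\ell^{(m)}}\|\le\|e^{t\ell}\|^m$.

The operator $\ell$ is a finite rank perturbation of $n$ copies of $\cL_0$. By \eqref{isolated} and the analytic Fredholm theorem, its spectrum in $\{\re s>-\kappa/3\}$ consists of isolated eigenvalues of finite multiplicity. Take one with real part $-\gamma_*$. Surround it by a circle of radius less than $\gamma_*/2$ that neither meets nor encloses any other point of this spectrum.

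On this circle the resolvent of $\cL'$ is bounded uniformly in $N$. The difference between the Riesz projections of $\cL$ and $\cL'$ for the circle therefore tends to $0$ in norm. For large $N$ the two projections have the same finite nonzero rank, so $\cL$ has an eigenvalue inside the circle.
\end{proof}

Let $\psi\in L^2(\pi)$ be the eigenfunction given by Lemma~\ref{persist}, and choose $x$ with $\psi(x)\ne0$. The density $f_t=\cP_t(x,\cdot)/\pi$ takes values in $[0,1/\pi(x)]$. Hence
\[
|\psi(x)|^2e^{-3\gamma_*t}\le|\cP_t\psi(x)|^2\le\|\psi\|_2^2\,\|f_t-1\|_2^2\le\frac{2\|\psi\|_2^2}{\pi(x)}\,\|\cP_t(x,\cdot)-\pi\|_{TV}.
\]
It follows that $\trel\ge1/(3\gamma_*)\ge h^2/(3C\kappa)$. \qed

\section{Proof of Theorem~\ref{th4}}\label{proof4}

We replace the indicator of $E$ by a smooth cutoff whose action on $\cH$ can be controlled.

\begin{lemma}\label{multiplier}
For $0<\beta<1$, multiplication by $\beta^{|x|}$ has norm at most $\beta^{-d/2}$ on $\cH$.
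\end{lemma}
\begin{proof}
It suffices to obtain the bound $\beta^{-1/2}$ at each node, and only FIFO nodes need an argument. Let $Q_n(f)=\|\beta^{|\cdot|}f\|_{(n)}^2$. We show by induction that $Q_n(f)\le\|f\|^2/\beta$ for all $f\in\cH_i$. This is clear for $n=0$. By \eqref{recursion},
\[
Q_{n+1}(f)=\pi_i(\varnothing)|f(\varnothing)|^2+\sum_ar_a\Bigl(\beta^2Q_n(f+S_af)+\eps_aQ_n\bigl(\beta S_af-(1-\beta)f\bigr)\Bigr).
\]
By convexity of $Q_n$, the induction hypothesis and \eqref{fock}, the right side is at most
\[
\|f\|^2+\frac{1-\beta}\beta\sum_ar_a\eps_a\|f\|^2\le\frac{\|f\|^2}\beta .\qedhere
\]
\end{proof}

Put $m=\sum_i(1-\rho_i)^{-1}=d+\pi(|\cdot|)$, $\beta=e^{-1/(Km)}$ and $\chi(x)=1-\beta^{|x|}$. Then $2\chi\ge1$ outside $E$. By Lemma~\ref{multiplier}, multiplication by $\chi$ has norm at most $3$, and
\[
\|\chi\|^2=1-2\pi(\beta^{|\cdot|})+\|\beta^{|\cdot|}\|^2\le1-2(1-1/K)+e^{1/K}\le4/K .
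\]
Let $s=(\log8)/(\gamma-\theta)$, so that $2/\sqrt K=e^{-\gamma s}$. For $f\in\cH$, Theorem~\ref{th1} gives
\[
\|2\chi\,\tilde\cP_sf\|\le2\|\chi\,(\tilde\cP_sf-\pi(f))\|+2|\pi(f)|\,\|\chi\|\le8e^{-\gamma s}\|f\|=e^{-\theta s}\|f\| .
\]
On the event $\{\tau_E>t\}$, the process is outside $E$ at the times $0,s,\dots,ns$, where $n=\lfloor t/s\rfloor$. Reversing time in the stationary process, we obtain
\[
\P_\pi(\tau_E>t)\le\pi\bigl((2\chi\tilde\cP_s)^{n+1}1\bigr)\le e^{-\theta s(n+1)}\le e^{-\theta t}.
\]
Since $\theta<\gamma$ is arbitrary, $\log r_e^*\le-\gamma$. \qed

\section{Proof of Proposition~\ref{lower}}\label{proof5}

Write $\rho=\rho_i$, fix $\delta>0$, and let $B_t=\{y:|y_i|\ge\mu(1-\rho+\delta)t\}$. Then $\pi(B_t)\ge\rho^{\mu(1-\rho+\delta)t+1}$. We claim that
\be\label{slow}
\sup_{y\in B_t}\P_y(\tau_{\{\varnothing\}}\le t+1)\to0\quad\text{as }t\to\infty .
\ee
Draw the whole route of each customer when it enters the network. Let $W(s)$ be the total number of visits to node $i$ on the routes of the customers that enter during $[0,s]$. Let $\Sigma(s)$ be the Poisson process, of rate $\mu$, of potential services at node $i$. If the network starts from $y$ and is empty at time $s$, then $|y_i|\le\Sigma(s)-W(s)$. By the law of large numbers,
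\[
\frac1t\sup_{s\le t+1}\bigl(\Sigma(s)-W(s)\bigr)\to\mu(1-\rho)\quad\text{almost surely},
\]
and \eqref{slow} follows.

The claim also holds for the time-reversed network. For $t$ large and $y\in B_t$, we therefore have
\[
\cP_t(\varnothing,y)=\frac{\pi(y)\,\tilde\cP_t(y,\varnothing)}{\pi(\varnothing)}\le\frac{\pi(y)}2 .
\]
Thus $\|\cP_t(\varnothing,\cdot)-\pi\|_{TV}\ge\pi(B_t)/2$. Letting $\delta\to0$ gives the bound on $1/\trel$.

Next let $E$ be a finite nonempty set. From any point of $E$, the network empties within one unit of time with a probability bounded away from $0$. So \eqref{slow} implies that $\P_\pi(\tau_E>t)\ge\pi(B_t)/2$ for large $t$. On the other hand, decomposing the stationary process at its last exit from $E$ before time $0$ gives
\[
\P_\pi(\tau_E>t)=\sum_{x\in E,\ y\notin E}\pi(x)\,\cL(x,y)\int_t^\infty\P_y(\tau_E>s)\,ds,
\]
and this sum has finitely many nonzero terms. If $\theta>0$ and $\int_0^\infty e^{\theta s}\P_y(\tau_E>s)\,ds<\infty$ for all $y$, the right side is $O(e^{-\theta t})$. This forces $\theta\le\mu(1-\rho+\delta)\log(1/\rho)$, and gives the bound on $-\log r_e^*$.

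Finally, with $\rho=e^{-4u}$, we have $(1-\rho)\log(1/\rho)/(1-\sqrt\rho)^2=4u\coth u\le4+4u$. This is the second inequality of the proposition. \qed

\begin{thebibliography}{99}

\bibitem{BCMP} F.~Baskett, K.~M. Chandy, R.~R. Muntz and F.~G. Palacios, \emph{Open, closed, and mixed networks of queues with different classes of customers}, J. ACM \textbf{22} (1975), 248--260.

\bibitem{Blanc} J.~P.~C. Blanc, \emph{The relaxation time of two queueing systems in series}, Stochastic Models \textbf{1} (1985), 1--16.

\bibitem{B94} M.~Bramson, \emph{Instability of FIFO queueing networks}, Ann. Appl. Probab. \textbf{4} (1994), 414--431.

\bibitem{B96} M.~Bramson, \emph{Convergence to equilibria for fluid models of FIFO queueing networks}, Queueing Systems \textbf{22} (1996), 5--45.

\bibitem{DM} J.~G. Dai and S.~P. Meyn, \emph{Stability and convergence of moments for multiclass queueing networks via fluid limit models}, IEEE Trans. Automat. Control \textbf{40} (1995), 1889--1904.

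\bibitem{DW} A.~B. Dieker and J.~Warren, \emph{Series Jackson networks and noncrossing probabilities}, Math. Oper. Res. \textbf{35} (2010), 257--266.

\bibitem{FMMS} G.~Fayolle, V.~A. Malyshev, M.~V. Men'shikov and A.~F. Sidorenko, \emph{Lyapounov functions for Jackson networks}, Math. Oper. Res. \textbf{18} (1993), 916--927.

\bibitem{I} I.~Ignatiouk-Robert, \emph{On the spectrum of Markov semigroups via sample path large deviations}, Probab. Theory Related Fields \textbf{134} (2006), 44--80.

\bibitem{IT} I.~Ignatiouk-Robert and D.~Tibi, \emph{Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks}, arXiv:1206.3066 (2012).

\bibitem{IM} I.~Iscoe and D.~McDonald, \emph{Asymptotics of exit times for Markov jump processes II: applications to Jackson networks}, Ann. Probab. \textbf{22} (1994), 2168--2182.

\bibitem{Kelly} F.~P. Kelly, \emph{Reversibility and stochastic networks}, Wiley, Chichester, 1979.

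\bibitem{LP} G.~Last and M.~D. Penrose, \emph{Poisson process Fock space representation, chaos expansion and covariance inequalities}, Probab. Theory Related Fields \textbf{150} (2011), 663--690.

\bibitem{LS} P.~Lorek and R.~Szekli, \emph{Computable bounds on the spectral gap for unreliable Jackson networks}, Adv. in Appl. Probab. \textbf{47} (2015), 402--424.

\bibitem{MS} V.~A. Malyshev and F.~M. Spieksma, \emph{Intrinsic convergence rate of countable Markov chains}, Markov Process. Related Fields \textbf{1} (1995), 203--266.

\bibitem{MX} Y.-H. Mao and L.-H. Xia, \emph{Spectral gap for open Jackson networks}, Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1879--1894.

\bibitem{Villani} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~950.

\bibitem{Willems} J.~C. Willems, \emph{Dissipative dynamical systems, Part I: general theory}, Arch. Rational Mech. Anal. \textbf{45} (1972), 321--351.

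\end{thebibliography}
\end{document}
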